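\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr D}
\newcommand{\RE}{\mathbb R}
\newcommand{\Ex}{\mathsf{Ext}}
\newcommand{\ExM}{\mathsf{Ext}_{\mathrm M}}
\newcommand{\DG}{\mathsf D(\Gamma)}
\newcommand{\diff}{\nabla\!\cdot\! a\nabla}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Markovian Extensions: a Short Proof]{A Short Proof of the Classification of Markovian Extensions of Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{\min}$ be a symmetric second order elliptic operator, defined on the test functions of a bounded domain. Posilicano proved that its Markovian self-adjoint extensions correspond bijectively to those Dirichlet forms on the boundary which exceed the Dirichlet-to-Neumann form by a Markovian form. We give a short proof which rests on two contractions. A sawtooth of small amplitude shows that the form of a Markovian extension dominates the Neumann form. The first variation of the unit contraction then shows that the difference of the two forms is Markovian. Only textbook facts are used, and a Lipschitz boundary suffices. The descriptions by resolvents and by Wentzell-type boundary conditions follow in a few lines.
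\end{abstract}

\maketitle

\section{Introduction}

A self-adjoint operator $A\le 0$ in a real $L^2$ space is called Markovian when its semigroup maps the set $\{0\le u\le 1\}$ into itself. Since the work of Beurling and Deny \cite{BD} it is known that this property can be read off the bilinear form $F_A$ of $-A$. Let $A_{\min}$ be the elliptic operator $\diff$, acting on the test functions of a bounded domain $\Omega\subset\RE^n$ with boundary $\Gamma$. This paper concerns the set $\ExM(A_{\min})$ of its Markovian self-adjoint extensions.

Feller \cite{Fel} treated the case of an interval in 1957. In 1959 Wentzell \cite{We} studied the admissible boundary conditions in higher dimensions, for semigroups on continuous functions. In 1969 Fukushima \cite{Fu69} related conservative Brownian resolvents to Dirichlet spaces on the Martin boundary. In 2012 Posilicano \cite{P} classified all of $\ExM(A_{\min})$ for smooth $\Gamma$. With $F_N$ the Neumann form and $\gamma_0$ the trace on $\Gamma$, his result is the following.

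\smallskip\noindent
{\it The forms of the Markovian extensions of $A_{\min}$ are exactly the closed forms $F_N(u,v)+f_b(\gamma_0u,\gamma_0v)$ with $f_b$ a Markovian form on $L^2(\Gamma)$. They are parametrized by the Dirichlet forms on $L^2(\Gamma)$ which are the sum of a Markovian form and the Dirichlet-to-Neumann form.}
\smallskip

The difficulty lies in two assertions about an arbitrary $A\in\ExM(A_{\min})$:
\begin{itemize}
\item[(I)] $\D(F_A)\subseteq H^1(\Omega)$ and $F_A-F_N\ge0$ on $\D(F_A)$;
\item[(II)] the unit contraction $u\mapsto u_\#:=(0\vee u)\wedge1$ does not increase $F_A-F_N$.
\end{itemize}
Assertion (I) is the Fukushima--Watanabe theorem (see \cite{FOT}, Theorem 3.3.1), which is quoted in \cite{P}. Its usual proof passes to the limit in Yosida approximations of the truncated forms $F_A(u,\chi u)-\frac12F_A(\chi,u^2)$; see Robinson and Sikora \cite{RS}, Section 3. Assertion (II) is the core of \cite{P} (Lemma 4.20 and Theorem 4.21). There the extensions are first parametrized by Kre\u\i n's theory, and a one-parameter family of Dirichlet forms on $\Gamma$ is built. Their Yosida approximations are split into jump and killing parts, and a triple limit is computed by means of Fukushima's formula for the Douglas integral. In 2017 Keller, Lenz, Schmidt and Schwarz \cite{KLSS} obtained the analogous classification on graphs by form methods (see also \cite{KLS}, Section 10). Their treatment of (II) is tied to Schmidt's construction of reflected Dirichlet forms from the cut-off forms $F(\chi u)-F(\chi u^2,\chi)$, for which see \cite{Sch}.

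Here both assertions are proved directly. For (I) we fold $u$ into $\dist(u,\epsilon\mathbb Z)$. This does not increase $F_A$ and does not change the energy density, but it makes the function so small that it can be cut off near $\Gamma$ at a negligible cost. For (II) we note that $F_A(u_\#,u-u_\#)\ge0$, while $F_N(u_\#,u-u_\#)=0$. The inequality therefore survives the subtraction of $F_N$, and together with (I) it gives (II). No extension theory, approximating forms, integral kernels or reduction to bounded functions is needed.

The tools have antecedents. The inequality $F(u_\#,u-u_\#)\ge0$ is a well-known form of the Markov property; see Ma and R\"ockner \cite{MR}, Section I.4, and Ouhabaz \cite{Ou}. It has been combined with the locality of $F_N$ to test given Robin-type boundary conditions for the Markov property, for instance in \cite{AKK} and \cite{KMP}. Sawtooth functions are a standard device in the calculus of variations, and Sasaya \cite{Sa} has used folding to construct energy measures. Lemma \ref{interior} is standard (compare \cite{FOT}, Lemma 3.3.2). Our contribution is the use of these tools to prove (I) and (II), which we have not seen elsewhere.

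Section 2 lists all the facts which are taken for granted. Section 3 illustrates the two contractions on an interval and is not used afterwards. Section 4 contains the proof: (I) and (II) are Lemmas \ref{fold} and \ref{unit}, and Theorems \ref{forms} and \ref{main} give Theorems 4.24 and 4.23 of \cite{P}. The section ends with the resolvents. Section 5 derives the boundary conditions.

As for regularity, the boundary enters only through the basic properties of the trace map. We therefore work on Lipschitz domains, a generalization anticipated in the introduction of \cite{P}.

\section{Preliminaries}

\subsection{Notations}
All functions are real-valued.
\begin{itemize}
\item $\Omega\subset\RE^n$ is bounded, open and connected, with Lipschitz boundary $\Gamma$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Omega)$;
\item $a=(a_{ij})$ is a symmetric matrix with $a_{ij}\in C^\infty(\Omega)$ and $\mu_0\le a(x)\le\mu_1$ for some constants $0<\mu_0\le\mu_1$, and $|\xi|_a^2:=\xi\cdot a\xi$;
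\item $A_{\min}$ is $\diff$ with domain $C_c^\infty(\Omega)$, and $\Ex(A_{\min})$ is the set of its self-adjoint extensions in $L^2(\Omega)$;
\item a \emph{form} is a symmetric bilinear form $F$ whose domain $\D(F)$ need not be dense, and $F(u):=F(u,u)$;
\item $F_A$ is the form of the self-adjoint operator $-A$, with domain $\D(|A|^{1/2})$;
\item $F_N(u,v):=\int_\Omega\nabla u\cdot a\nabla v\,dx$, with domain $H^1(\Omega)$.
\end{itemize}

\subsection{Dirichlet forms}
A form $F\ge0$ on an $L^2$ space is \emph{closed} if $\D(F)$ is complete for the norm $(F(u)+\|u\|_{L^2}^2)^{1/2}$. It is \emph{Markovian} if $u_\#\in\D(F)$ and $F(u_\#)\le F(u)$ for all $u\in\D(F)$. It is a \emph{Dirichlet form} if it has both properties. These are the conventions of \cite{P}. A \emph{normal contraction} is a $1$-Lipschitz map $\Phi:\RE\to\RE$ with $\Phi(0)=0$. Let $A\le0$ be self-adjoint in $L^2(\Omega)$.
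\begin{itemize}
\item[(D1)] (Beurling--Deny criterion; \cite{FOT}, Theorem 1.4.1.) $A$ is Markovian if and only if $F_A$ is. In that case $\Phi(u)\in\D(F_A)$ and $F_A(\Phi(u))\le F_A(u)$ for all $u\in\D(F_A)$ and all normal contractions $\Phi$.
\item[(D2)] (\cite{FOT}, Theorem 1.6.3 and Lemma 1.6.5.) Since $\Omega$ has finite measure, a Markovian $A$ is recurrent if and only if it is conservative, that is, if and only if $1\in\D(F_A)$ and $F_A(1)=0$.
\end{itemize}

\subsection{Sobolev spaces}
We use three classical results.
\begin{itemize}
\item[(S1)] (Chain rule; \cite{Zi}, Theorem 2.1.11, and \cite{GT}, Lemma 7.7.) Let $u\in H^1_{\rm loc}(\Omega)$. Then $\nabla u=0$ a.e.\ on each level set of $u$. If $\Phi$ is Lipschitz and piecewise affine, then $\Phi(u)\in H^1_{\rm loc}(\Omega)$ and $\nabla\Phi(u)=\Phi'(u)\nabla u$ a.e., whatever values are given to $\Phi'$ at the corners.
\item[(S2)] (Weyl's lemma; \cite{Fo}, Chapter 6.) If $u\in L^2(\Omega)$ and $\diff u=0$ in the sense of distributions, then $u\in C^\infty(\Omega)$.
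\item[(S3)] (Trace theorem and Friedrichs' inequality; \cite{Ne}, Chapters 1 and 2.) The trace $\gamma_0:H^1(\Omega)\to L^2(\Gamma)$ is bounded, with kernel $H^1_0(\Omega)$ and range $H^{1/2}(\Gamma)$. Moreover $(F_N(u)+\|\gamma_0u\|^2_{L^2(\Gamma)})^{1/2}$ is an equivalent norm on $H^1(\Omega)$.
\end{itemize}
By (S1), $\nabla u_\#=1_{\{0<u<1\}}\nabla u$. Hence $F_N$ is Markovian, and for $u\in H^1(\Omega)$
\begin{equation}\label{local}
F_N(u_\#,u-u_\#)=0\,.
\end{equation}
We also have
\begin{equation}\label{commute}
\gamma_0(u_\#)=(\gamma_0u)_\#\,.
\end{equation}
Indeed this is clear for $u\in C^\infty(\bar\Omega)$. It passes to the limit because, when $u_k\to u$ in $H^1(\Omega)$, the sequence $(u_k)_\#$ is bounded in $H^1(\Omega)$ and so converges weakly there to $u_\#$.

\subsection{The Dirichlet-to-Neumann form}
Let $\lambda\ge0$ and $h\in H^{1/2}(\Gamma)$. By (S3) and the Riesz theorem, exactly one $K_\lambda h\in H^1(\Omega)$ has trace $h$ and is $(F_N+\lambda)$-orthogonal to $H_0^1(\Omega)$. If $u\in H^1(\Omega)$ and $\diff u\in L^2(\Omega)$, the inward conormal derivative $\hat\gamma_1u\in H^{-1/2}(\Gamma)$ is defined by
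\begin{equation}\label{green}
(\hat\gamma_1u,\gamma_0v)_{-\frac12,\frac12}:=-\langle\diff u,v\rangle-F_N(u,v)\,,\qquad v\in H^1(\Omega)\,.
\end{equation}
The Dirichlet-to-Neumann operator is $P_0:=\hat\gamma_1K_0$, and the Dirichlet-to-Neumann form is
\begin{equation}
f_N(h,k):=F_N(K_0h,K_0k)=-(P_0h,k)_{-\frac12,\frac12}\,,\qquad h,k\in H^{1/2}(\Gamma)\,.
\end{equation}

\section{Two contractions -- a toy example}

Let $B=(b_{ij})$ be a symmetric $2\times2$ matrix, and suppose that
\[
F(u)=\int_0^\ell|u'|^2\,dx+B\xi\cdot\xi\,,\qquad\xi:=(u(0),u(\ell))\,,\quad u\in H^1(0,\ell)\,,
\]
is a Dirichlet form. We want to separate the boundary term from the integral.

The function $v=\dist(u,\epsilon\mathbb Z)$ satisfies $|v'|=|u'|$ a.e., and its boundary values lie in $[0,\epsilon]$. Thus the integrals cancel in the inequality $F(u)\ge F(v)$, and letting $\epsilon\downarrow0$ gives $B\ge0$. This is the inequality in (I).

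Next, the unit contraction sends $u_\#+t(u-u_\#)$ to $u_\#$ for every $t>0$. Differentiating at $t=0$ gives $F(u_\#,u-u_\#)\ge0$. The integral drops out again, and what remains is $B\xi_\#\cdot(\xi-\xi_\#)\ge0$. The choices $\xi=(2,1)$, $(1,2)$, $(1,-1)$ yield Feller's conditions
\[
b_{11}+b_{12}\ge0\,,\qquad b_{12}+b_{22}\ge0\,,\qquad b_{12}\le0\,.
\]

\section{Markovian extensions in any dimension}

We first identify the form of an extension in the interior of $\Omega$. The Markov property plays no role in this step.

\begin{lemma}\label{interior}
Let $A\in\Ex(A_{\min})$, $A\le0$, and $F=F_A$. Then $H_0^1(\Omega)\subseteq\D(F)\subseteq H^1_{\rm loc}(\Omega)$. For $u\in\D(F)$ and $w\in H^1_0(\Omega)$ one has
\begin{equation}\label{int}
F(u,w)=\int_\Omega\nabla u\cdot a\nabla w\,dx\,,
\end{equation}
provided that $w$ has compact support in $\Omega$ or that $u\in H^1(\Omega)$.
\end{lemma}

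\begin{proof}
Since $A$ extends $A_{\min}$,
\begin{equation}\label{test}
F(u,\varphi)=-\langle u,\diff\varphi\rangle\,,\qquad u\in\D(F)\,,\ \varphi\in C_c^\infty(\Omega)\,.
\end{equation}
So $F=F_N$ on $C_c^\infty(\Omega)$. As $F$ is closed, $H_0^1(\Omega)\subseteq\D(F)$ and $F=F_N$ on $H_0^1(\Omega)$. Given $u\in\D(F)$, the Riesz theorem in the Hilbert space $(H_0^1(\Omega),F)$ provides $u_0\in H_0^1(\Omega)$ such that $u-u_0$ is $F$-orthogonal to $H_0^1(\Omega)$. By \eqref{test} and (S2), $u-u_0$ is smooth, whence $u\in H^1_{\rm loc}(\Omega)$. An integration by parts in \eqref{test} now gives \eqref{int} for $w\in C_c^\infty(\Omega)$. The two stated cases follow by approximating $w$ in $H^1(\Omega)$ by test functions, with supports in a fixed compact subset of $\Omega$ in the first case.
\end{proof}

The next lemma is assertion (I).

\begin{lemma}\label{fold}
Let $A\in\ExM(A_{\min})$ and $F=F_A$. Then $\D(F)\subseteq H^1(\Omega)$, and $F(u)\ge F_N(u)$ for all $u\in\D(F)$.
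\end{lemma}

\begin{proof}
Let $u\in\D(F)$, $\epsilon>0$ and $v:=\dist(u,\epsilon\mathbb Z)$. The map $\dist(\cdot,\epsilon\mathbb Z)$ is a normal contraction with slopes $\pm1$. By (D1) and (S1), $v\in\D(F)$ and
\[
F(v)\le F(u)\,,\qquad 0\le v\le\epsilon\,,\qquad|\nabla v|_a=|\nabla u|_a\quad\text{a.e.}
\]
Given a compact set $C\subset\Omega$, choose $\chi\in C_c^\infty(\Omega)$ with $1_C\le\chi\le1$. Then $\chi v\in H_0^1(\Omega)$ has compact support. From $F(v-\chi v)\ge0$ and \eqref{int} we get
\begin{align*}
F(u)&\ge F(v)\ge2F(v,\chi v)-F(\chi v)\\
&=\int_\Omega\Big(\chi(2-\chi)|\nabla v|_a^2+2(1-\chi)\,v\,\nabla v\cdot a\nabla\chi-v^2|\nabla\chi|_a^2\Big)dx\\
&\ge\int_C|\nabla u|_a^2\,dx-2\epsilon\int_\Omega|\nabla u|_a|\nabla\chi|_a\,dx-\epsilon^2F_N(\chi)\,.
\end{align*}
The integrals are finite because $u\in H^1_{\rm loc}(\Omega)$. Let $\epsilon\downarrow0$, and then let $C$ exhaust $\Omega$.
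\end{proof}

Assertion (II) follows at once.

\begin{lemma}\label{unit}
Let $A\in\ExM(A_{\min})$ and $F=F_A$. Then the form $Q:=F-F_N$, with domain $\D(F)$, is Markovian.
\end{lemma}

\begin{proof}
By Lemma \ref{fold}, $Q\ge0$. Let $u\in\D(F)$. Then $u_\#$ and $r:=u-u_\#$ belong to $\D(F)$. For $t>0$ we have $(u_\#+tr)_\#=u_\#$, so that
\[
0\le F(u_\#+tr)-F(u_\#)=2tF(u_\#,r)+t^2F(r)\,.
\]
Dividing by $t$ and letting $t\downarrow0$ gives $F(u_\#,r)\ge0$. By \eqref{local} this means $Q(u_\#,r)\ge0$. Therefore
\[
Q(u)=Q(u_\#)+2Q(u_\#,r)+Q(r)\ge Q(u_\#)\,.\qedhere
\]
\end{proof}

We can now classify the forms of the Markovian extensions.

\begin{theorem}\label{forms}
A closed form $F$ on $L^2(\Omega)$ equals $F_A$ for some $A\in\ExM(A_{\min})$ if and only if there is a Markovian form $f_b$ on $L^2(\Gamma)$ such that
\begin{equation}\label{Ffb}
\begin{gathered}
\D(F)=\{u\in H^1(\Omega):\gamma_0u\in\D(f_b)\}\,,\\
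F(u,v)=F_N(u,v)+f_b(\gamma_0u,\gamma_0v)\,.
\end{gathered}
\end{equation}
One can take $\D(f_b)=\gamma_0\D(F)$. Recurrence and conservativeness of $A$ are both equivalent to the conditions $1\in\D(f_b)$, $f_b(1)=0$.
\end{theorem}

\begin{proof}
Let $F=F_A$ with $A\in\ExM(A_{\min})$. By Lemmas \ref{interior} and \ref{fold}, $H_0^1(\Omega)\subseteq\D(F)\subseteq H^1(\Omega)$, and $Q(u,w)=0$ whenever $w\in H^1_0(\Omega)$. Since $H_0^1(\Omega)$ is the kernel of $\gamma_0$, the formula $f_b(\gamma_0u,\gamma_0v):=Q(u,v)$ defines a form on $\gamma_0\D(F)$, and \eqref{Ffb} holds. By Lemma \ref{unit} and \eqref{commute}, $f_b$ is Markovian.

Conversely, let $F$ be closed and given by \eqref{Ffb} with $f_b$ Markovian. Since $F_N$ is Markovian, so is $F$, by \eqref{commute}. Its domain contains $C_c^\infty(\Omega)$ and is thus dense, so by (D1) $F=F_A$ for a Markovian operator $A$. For $\varphi\in C_c^\infty(\Omega)$ and $v\in\D(F)$ we have $F(\varphi,v)=F_N(\varphi,v)=-\langle A_{\min}\varphi,v\rangle$. Hence $A$ extends $A_{\min}$.

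The last assertion follows from (D2), because $F_N(1)=0$.
\end{proof}

It remains to express the closedness of $F$ on the boundary. Let $\DG$ be the set of Dirichlet forms $f$ on $L^2(\Gamma)$ such that $\D(f)\subseteq H^{1/2}(\Gamma)$ and $f_b:=f-f_N$, with domain $\D(f)$, is Markovian. Thus
\[
f(h,k)=f_b(h,k)-(P_0h,k)_{-\frac12,\frac12}\,.
\]

\begin{theorem}\label{main}
{\rm 1.} An operator $A\in\Ex(A_{\min})$ is Markovian if and only if $\D(F_A)\subseteq H^1(\Omega)$ and
\[
f_{[A]}(h,k):=F_A(K_0h,K_0k)\,,\qquad h,k\in\gamma_0\D(F_A)\,,
\]
defines an element of $\DG$.

\noindent{\rm 2.} The map $A\mapsto f_{[A]}$ is a bijection from $\ExM(A_{\min})$ onto $\DG$. Its inverse is given by \eqref{Ffb} with $f_b=f-f_N$.

\noindent{\rm 3.} Recurrence and conservativeness of $A\in\ExM(A_{\min})$ are both equivalent to the conditions $1\in\gamma_0\D(F_A)$, $f_{[A]}(1)=f_b(1)=0$.
\end{theorem}

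\begin{proof}
Let $f_b\ge0$ be any form with $\D(f_b)\subseteq H^{1/2}(\Gamma)$. Put $f:=f_b+f_N$ and define $F$ by \eqref{Ffb}. The map $(u_0,h)\mapsto u=u_0+K_0h$ is a bijection from $H_0^1(\Omega)\times\D(f)$ onto $\D(F)$, and
\begin{equation}\label{split}
F(u)=F_N(u_0)+f(h)\,.
\end{equation}
By $F\ge F_N$ and (S3), the squared norms
\[
F(u)+\|u\|^2_{L^2(\Omega)}\qquad\text{and}\qquad F_N(u_0)+\big(f(h)+\|h\|^2_{L^2(\Gamma)}\big)
\]
are both equivalent to $F(u)+\|u\|^2_{H^1(\Omega)}$. As $(H^1_0(\Omega),F_N)$ is complete, $F$ is closed if and only if $f$ is closed.

Now let $A\in\ExM(A_{\min})$. By Theorem \ref{forms}, $F=F_A$ arises in this way from a Markovian $f_b$, and $f=f_{[A]}$ by \eqref{split}. So $f_{[A]}$ is closed and determines $A$. If $h\in\D(f)$, then $(K_0h)_\#\in\D(F)$ has trace $h_\#$, and \eqref{split} gives
\[
f(h_\#)\le F((K_0h)_\#)\le F(K_0h)=f(h)\,.
\]
Hence $f_{[A]}\in\DG$. Conversely, if $f\in\DG$, then the corresponding $F$ is closed. By Theorem \ref{forms}, $F=F_A$ with $A\in\ExM(A_{\min})$, and $f_{[A]}=f$ by \eqref{split}. This proves 2 and the necessity in 1. Point 3 follows from Theorem \ref{forms} and $K_01=1$.

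Finally, let $A\in\Ex(A_{\min})$ satisfy the conditions in 1. We do not assume that $A$ is semibounded, so we first check that $A\le0$. Let $u\in\D(F_A)$ and $h=\gamma_0u$. Since $f_{[A]}$ is defined, $u_0:=u-K_0h$ lies in $\D(F_A)\cap H_0^1(\Omega)$. For $v\in\D(A)$ we have $Av=\diff v$ in the sense of distributions, whence $F_A(v,u_0)=F_N(v,u_0)$. This extends to all $v\in\D(F_A)$, because $\D(A)$ is dense in $\D(|A|^{1/2})$, which embeds continuously in $H^1(\Omega)$ by the closed graph theorem. Taking $v=u_0$ and $v=K_0h$ we get
\[
F_A(u)=F_N(u_0)+f_{[A]}(h)\ge0\,.
\]
So $A\le0$, and $H_0^1(\Omega)\subseteq\D(F_A)$ by Lemma \ref{interior}. Comparison with \eqref{split} shows that $A$ is the Markovian extension which corresponds to $f_{[A]}$ by point 2.
\end{proof}

The classification by resolvents is a direct consequence. The equations below are the variational version of the Kre\u\i n formula in \cite{P}, Theorem 4.27. We write $R^D_\lambda:=(-A_D+\lambda)^{-1}$, where $A_D$ is the Dirichlet realization of $\diff$.

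\begin{corollary}
A family of operators $R_\lambda$, $\lambda>0$, is the resolvent of some $A\in\ExM(A_{\min})$ if and only if there is $f\in\DG$ such that, for all $\lambda>0$ and $g\in L^2(\Omega)$,
\begin{equation}\label{res1}
R_\lambda g=R_\lambda^Dg+K_\lambda h\,,
\end{equation}
where $h\in\D(f)$ is the unique solution of
\begin{equation}\label{res2}
f(h,k)+\lambda\langle K_\lambda h,K_0k\rangle=\langle g,K_\lambda k\rangle\qquad\text{for all }k\in\D(f)\,.
\end{equation}
In this case $f=f_{[A]}$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} it suffices to compute $u=(-A+\lambda)^{-1}g$ for $A\in\ExM(A_{\min})$. Put $F=F_A$, $f=f_{[A]}$ and $h=\gamma_0u$. By \eqref{Ffb}, $K_\mu\D(f)$ is $(F+\mu)$-orthogonal to $H_0^1(\Omega)$ for every $\mu\ge0$. Hence
\[
(F+\lambda)(K_\lambda h,K_\lambda k)=(F+\lambda)(K_\lambda h,K_0k)=f(h,k)+\lambda\langle K_\lambda h,K_0k\rangle\,.
\]
This holds for all $h,k\in\D(f)$ and the left side is positive definite, so \eqref{res2} has at most one solution. In the identity $(F+\lambda)(u,v)=\langle g,v\rangle$, the choice $v\in H_0^1(\Omega)$ gives \eqref{res1}, and the choice $v=K_\lambda k$ gives \eqref{res2}.
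\end{proof}

\section{Boundary conditions of Wentzell type}

The form $f_b$ also describes the operator domain, as in \cite{P}, Theorem 5.3.

\begin{theorem}
Let $A\in\ExM(A_{\min})$ and $f_b=f_{[A]}-f_N$. Then $\D(A)$ consists of the functions $u\in H^1(\Omega)$ such that $\diff u\in L^2(\Omega)$, $\gamma_0u\in\D(f_b)$ and
\[
f_b(\gamma_0u,h)=(\hat\gamma_1u,h)_{-\frac12,\frac12}\qquad\text{for all }h\in\D(f_b)\,.
\]
\end{theorem}

\begin{proof}
The operator $A$ acts as $\diff$ in the sense of distributions. Hence $u\in\D(A)$ if and only if $u\in\D(F_A)$, $\diff u\in L^2(\Omega)$ and $F_A(u,v)=-\langle\diff u,v\rangle$ for all $v\in\D(F_A)$. Subtract $F_N(u,v)$ from both sides, and use \eqref{Ffb} and \eqref{green}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKK} W. Arendt, S. Kunkel, M. Kunze: Diffusion with nonlocal Robin boundary conditions. arXiv:1610.06894.

\bibitem{BD} A. Beurling, J. Deny: Dirichlet spaces. \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{45} (1959), 208--215.

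\bibitem{Fel} W. Feller: Generalized second order differential operators and their lateral conditions. \emph{Illinois J. Math.} \textbf{1} (1957), 459--504.

\bibitem{Fo} G. B. Folland: \emph{Introduction to Partial Differential Equations}, 2nd ed. Princeton University Press, 1995.

\bibitem{Fu69} M. Fukushima: On boundary conditions for multi-dimensional Brownian motions with symmetric resolvent densities. \emph{J. Math. Soc. Japan} \textbf{21} (1969), 58--93.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda: \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, 1994.

\bibitem{GT} D. Gilbarg, N. S. Trudinger: \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{KLS} M. Keller, D. Lenz, M. Schmidt: Graphs at infinity: Liouville theorems, recurrence and characterization of Dirichlet forms. arXiv:2604.14979.

\bibitem{KLSS} M. Keller, D. Lenz, M. Schmidt, M. Schwarz: Boundary representation of Dirichlet forms on discrete spaces. \emph{J. Math. Pures Appl.} \textbf{126} (2019), 109--143. arXiv:1711.08304.

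\bibitem{KMP} M. Kunze, J. Mui, D. Plo\ss: Elliptic operators with non-local Wentzell--Robin boundary conditions. \emph{J. Spectr. Theory} \textbf{16} (2026), 197--242.

\bibitem{MR} Z.-M. Ma, M. R\"ockner: \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}. Springer, 1992.

\bibitem{Ne} J. Ne\v cas: \emph{Direct Methods in the Theory of Elliptic Equations}. Springer, 2012.

\bibitem{Ou} E. M. Ouhabaz: Invariance of closed convex sets and domination criteria for semigroups. \emph{Potential Anal.} \textbf{5} (1996), 611--625.

\bibitem{P} A. Posilicano: Markovian extensions of symmetric second order elliptic differential operators. \emph{Math. Nachr.} \textbf{287} (2014), 1848--1885. Statements are numbered as in arXiv:1211.2415.

\bibitem{RS} D. W. Robinson, A. Sikora: Markov uniqueness of degenerate elliptic operators. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{10} (2011), 683--710.

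\bibitem{Sa} K. Sasaya: Construction of $p$-energy measures associated with strongly local $p$-energy forms. Preprint, 2025 (cited from memory).

\bibitem{Sch} M. Schmidt: A note on reflected Dirichlet forms. arXiv:1711.08746.

\bibitem{We} A. D. Wentzell: On boundary conditions for multidimensional diffusion processes. \emph{Theory Probab. Appl.} \textbf{4} (1959), 164--177.

\bibitem{Zi} W. P. Ziemer: \emph{Weakly Differentiable Functions}. Springer, 1989.

\end{thebibliography}

\end{document}
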